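\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prp}[lm]{Proposition}
\newtheorem{fact}[lm]{Fact}
\newtheorem{rmk}[lm]{Remark}
\newtheorem*{hyp}{Hypothesis}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DF}{\mathbf{D}[\mathcal{F}]}
\newcommand{\Kq}{\overline{GF(q)}}
\newcommand{\csat}{\textsc{Csat}}
\newcommand{\polsat}{\textsc{PolSat}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\MOD}{\mathsf{MOD}}
\DeclareMathOperator{\cyl}{cr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Short conjunctions and equation solving in supernilpotent rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of solving one equation over a finite group, or over a nilpotent algebra, is still unclassified in Fitting length (supernilpotent rank) two. The difficulty is that different primes may see different quotients of the same variable.

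We determine, for a family of $2$-nilpotent algebras and for metabelian groups with abelian Sylow subgroups, exactly which conjunctions of constraints fit into one equation of subexponential size. A relation has this property if and only if every tuple outside it is rejected by two different primes. No complexity assumption is used, and the construction works in every finite group.

This divides the algebras into three types: wild, affine and free. In the wild type one equation simulates an NP-hard constraint satisfaction problem, and it cannot be solved in polynomial time unless the Exponential Time Hypothesis fails. In the affine type solutions can be superpolynomially rare. In the free type random sampling runs in polynomial time. This last statement is unconditional when a parameter called width is at most two, and otherwise rests on a new hypothesis. The complexity of the affine type remains open.
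\end{abstract}

\maketitle

\section{Introduction}

We study two versions of the problem of solving a single equation:
\begin{itemize}
\item $\csat(\m A)$, where $\m A$ is a finite algebra and the two sides are given by circuits over $\m A$ \cite{ik18},
\item $\polsat(\m G)$, where $\m G$ is a finite group and the two sides are words in variables and constants \cite{gr02}.
\end{itemize}
The size of an equation is the size of its circuits in the first case, and the length of its words in the second.

Idziak, Kawa{\l}ek and Krzaczkowski \cite{ikk20} tied both problems to the cost of packing a long conjunction into one equation. With three layers of alternating primes this cost is subexponential. Consequently, under the Exponential Time Hypothesis (ETH), there is no polynomial time algorithm for groups of Fitting length at least three \cite{weiss,ikkw-a} or for nilpotent Mal'cev algebras of supernilpotent rank at least three \cite{komp}. Rank two was singled out in \cite{ikk20} as the next case to settle. The following is known about it.
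\begin{itemize}
\item Program satisfiability and the two equivalence problems have been classified \cite{ikkw-b,ikk25}, assuming randomized ETH and the Constant Degree Hypothesis (CDH) of \cite{bst}.
\item Equations are tractable over the algebras $\m D[p,q]$ of \cite{ikk18} and over semidirect products of a $p$-group by an abelian group \cite{fh}.
\item Under ETH, equations are intractable over the dihedral group of order $30$ and its relatives \cite{ikk22,ikkw-b}.
\end{itemize}
The last result uses the idea of Barrington, Beigel and Rudich \cite{bbr}: two primes count the same violated constraints, and the Chinese Remainder Theorem combines the two counts. In a program all primes read the same Boolean input, so they can always do this. In an equation each prime sees only a quotient of each variable, and there may be nothing that two of them can both count. The methods for programs therefore do not settle equations.

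We record the relevant data in a \emph{frame} $\F=(V;(K_i,q_i)_{i=1}^m)$. It consists of a finite group $V$, normal subgroups $K_i$ and primes $q_i$. The index $i$ is called an \emph{observer}, with kernel $K_i$ and prime $q_i$. A frame is \emph{basic} if $V$ is abelian and each $V/K_i$ is cyclic of order prime to $q_i$. Frames come from two sources.
\begin{itemize}
\item A finite group $\m G$ has the frame with $V=G$ and with one observer for each pair $(C_G(M),q)$, where $M$ is a minimal normal $q$-subgroup. We call $\m G$ \emph{basic} if $G=N\rtimes T$ with $N$, $T$ and all Sylow subgroups abelian. In this case we pass to $V=G/N$, and the frame becomes basic.
\item A basic frame $\F$ gives a $2$-nilpotent algebra $\DF$, defined in Section~\ref{sec-paradigm}. These algebras generalize $\m D[p,q]$, and we call them basic too.
\end{itemize}
In the theorems below $\m A$ is a finite group or an algebra $\DF$. In each case there is a natural map $A\to V$.

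Let $R\subseteq V^k$ be nonempty. Observer $i$ \emph{rejects} $u\in V^k$ if $u\notin R\cdot K_i^k$. We say that $R$ is \emph{closed} if every $u\notin R$ is rejected by two observers with different primes. An equation in $kn$ variables \emph{defines} $R^n$ if its solutions are exactly the tuples whose image in $(V^k)^n$ lies in $R^n$.

\begin{thm}\label{thm-conj}
Let $R\subseteq V^k$ be nonempty.
\begin{enumerate}
\item If $R$ is closed, then there is $0<\delta<1$ such that, for large $n$, an equation over $\m A$ defining $R^n$ can be written down in time $2^{n^{1-\delta}}$.
\item If $R$ is not closed and $\m A$ is basic, then every equation defining $R^n$ has size $2^{\Omega(n)}$.
\end{enumerate}
\end{thm}

In (1) the two rejecting observers may depend on $u$, and no two observers need to see a common quotient of $V$. The theorem suggests dividing frames into three types. A frame is
\begin{itemize}
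\item \emph{free} if its only closed relations are the powers $V^k$,
\item \emph{affine} if it is not free, but every closed $R\subseteq V^k$ is a coset of a subgroup containing the commutator subgroup of $V^k$,
\item \emph{wild} otherwise.
\end{itemize}

\begin{thm}\label{thm-hard}
If the frame of $\m A$ is wild, then there is $\varepsilon>0$ such that equations of size $s$ over $\m A$ cannot be solved in time $2^{O(\log^{1+\varepsilon}s)}$, unless ETH fails.
\end{thm}

This theorem applies to all finite groups. It also applies to any group with a wild quotient $\m G/\m L$, since an equation over $\m G/\m L$ is a disjunction of $|L|$ equations over $\m G$.

The probabilistic algorithm of \cite{ikk20} tries random assignments, so its running time is determined by the density of solutions. The next theorem concerns that density. The width of a free basic frame is defined in Section~\ref{sec-frames}, and the Cylinder Rank Hypothesis $\mathrm{CRH}(w)$ is stated in Section~\ref{sec-upper}.

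\begin{thm}\label{thm-dense}
\ \begin{enumerate}
\item If the frame of $\m A$ is not free, then for some $\varepsilon>0$ and arbitrarily large $s$ there is a solvable equation of size at most $s$ whose solutions have density at most $2^{-\log^{1+\varepsilon}s}$.
\item Let $\m A$ be basic with a free frame of width $w$. If $w\leq2$, or if $\mathrm{CRH}(w)$ holds, then the solutions of each solvable equation of size $s\geq 2$ have density at least $s^{-O(1)}$. In particular, equation solving over $\m A$ is in $\mathsf{RP}$.
\end{enumerate}
\end{thm}

Here are three basic groups, one of each type. In each of them the cyclic factors of the base, or the factor $\Z_2^2$ in the third, are acted on through pairwise different quotients of prime order. Their types are computed in Proposition~\ref{prp-plane}.
\begin{itemize}
\item $(\Z_3\times\Z_5\times\Z_5)\rtimes\Z_2^2$ is free of width at most two. Its $\polsat$ is in $\mathsf{RP}$ unconditionally, although it contains the dihedral group of order $30$.
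\item $(\Z_3\times\Z_5\times\Z_7)\rtimes\Z_2^2$ is affine, so random sampling needs superpolynomial time.
\item $(\Z_2^2\times\Z_7\times\Z_7\times\Z_{13})\rtimes\Z_3^2$ is wild, although the centralizers of any two of its four minimal normal subgroups generate the whole group.
\end{itemize}

These results fall short of a full classification in three ways. We do not determine the complexity of the affine type. The hypothesis $\mathrm{CRH}(w)$ is new and unproved for $w\geq3$, and it is strong: taken for all $w$, it implies CDH for prime moduli. Finally, Theorems~\ref{thm-conj}(2) and~\ref{thm-dense}(2) cover only basic algebras. We also prove neither CDH nor the Strong Exponential Size Hypothesis of \cite{ikk20}; see \cite{pago,ks} for recent work on such lower bounds.

Section~\ref{sec-frames} describes the free frames by chains of subgroups and computes examples. Section~\ref{sec-paradigm} proves the three theorems for $\DF$, using only two facts about its polynomials. Section~\ref{sec-groups} proves the same two facts for groups.

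\section{Frames and flags}\label{sec-frames}

Observers with $K_i=V$ never reject anything and can be ignored. If a normal subgroup $L$ lies in all kernels, then every closed $R\subseteq V^k$ satisfies $RL^k=R$. Hence passing from $V$ to $V/L$ changes neither the closed relations nor the type.

In the rest of this section frames are basic and $V$ is written additively. Consider a chain
\[
0=U_0<U_1<\dots<U_t=V
\]
of subgroups with prime indices $p_j=[U_j:U_{j-1}]$. A subgroup $K$ \emph{sees} the $j$-th step if $K\cap U_j\leq U_{j-1}$. Equivalently, $[U_j+K:U_{j-1}+K]=p_j$. The indices of the steps seen by $K$ therefore multiply to $[V:K]$. An observer sees a step if its kernel does. The chain is a \emph{flag} if, for each step, all observers that see it have the same prime.

\begin{prp}\label{prp-flag}
For a basic frame the following are equivalent:
\begin{enumerate}
\item the frame has a flag,
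\item the frame is free,
\item no proper subgroup of $V$ is closed.
\end{enumerate}
\end{prp}

\begin{proof}
Assume (1), and let $R\subseteq V^k$ be closed. We show $R+U_j^k=R$ by induction on $j$. Take $r\in R$ and $u\in U_j^k$. If observer $i$ does not see step $j$, then $U_j\leq U_{j-1}+K_i$. Thus $r+u\in R+U_{j-1}^k+K_i^k=R+K_i^k$. The observers rejecting $r+u$ therefore all have the same prime, and so $r+u\in R$. For $j=t$ we get $R=V^k$.

Clearly (2) implies (3). Assume (3), and suppose that a flag has been built up to a proper subgroup $E$. As $E$ is not closed, there is $u\notin E$ such that all observers with $u\notin E+K_i$ have the same prime. This property passes to multiples of $u$ outside $E$, so we may assume that $u$ has prime order modulo $E$. Put $U=E+\langle u\rangle$. If $u\in E+K_i$, then $K_i$ contains an element of $U\setminus E$, and $i$ does not see the step $E<U$. Hence $U$ extends the flag.
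\end{proof}

If observer $i$ sees step $j$, then $p_j$ divides $[V:K_i]$, and so $q_i\neq p_j$. Consequently, for each step of a flag we can find a prime $q\neq p_j$ and elements $u_1,\dots,u_w\in U_j\setminus U_{j-1}$ such that
\begin{equation}\label{eq-width}
\text{for each observer $i$ with $q_i\neq q$, some $u_\nu$ lies in $K_i$.}
\end{equation}
The \emph{width} of a free frame is the least $w\geq1$ for which this is possible at all steps of some flag.

\begin{prp}\label{prp-distinct}
If the primes $q_i$ are pairwise different, then a basic frame is free iff the natural map $V\to\prod_iV/K_i$ is onto. In that case its width is $1$.
\end{prp}

\begin{proof}
Put $K=\bigcap_iK_i$. Each step of a flag is seen by at most one observer, and every step seen by an observer is seen by $K$. Hence $\prod_i[V:K_i]$ divides $[V:K]$, and the map is onto.

Conversely, let the map be onto and put $V_i=\bigcap_{j\neq i}K_j$. Refine the chain $0\leq K\leq V_1\leq V_1+V_2\leq\dots\leq V$ to one with prime indices. For a step below $K$, any new element $u_1$ lies in all kernels. For a step arising from the summand $V_i$, we can choose $u_1\in V_i$, and then \eqref{eq-width} holds with $q=q_i$.
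\end{proof}

Thus Theorem~\ref{thm-dense} is an unconditional dichotomy for all basic groups $N\rtimes T$ with $N$ cyclic. We next work out the smallest case in which the relative position of the kernels matters.

\begin{prp}\label{prp-plane}
Let $V=\Z_p^2$, and let all kernels be lines. If one line is the kernel of two observers with different primes, then the frame is wild. Otherwise colour each kernel by its prime, and list the sizes of the colour classes. The frame is
\begin{itemize}
\item free, of width at most $n$, if the list is $(n)$ or $(n,1)$,
\item affine, if the list is $(1,1,1)$ or $(2,2)$,
\item wild in all other cases.
\end{itemize}
\end{prp}

\begin{proof}
If the line $K$ carries two primes, then $(K\times V)\cup(V\times K)$ is closed and is not a coset.

For the list $(n)$ every chain is a flag of width $1$. For $(n,1)$ let $U_1$ be the only line of the second colour. The first step then needs one element in \eqref{eq-width}, and the second needs at most $n$.

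For $(1,1,1)$ and $(2,2)$ the set $\{0\}$ is closed, so the frame is not free. Let $R\subseteq V^k$ be closed. Choose coordinates so that the first three observers see $x$, $y$ and $x+y$. For $(2,2)$ let the first two have the same prime, and let the fourth see $x+ty$. Let $X,Y,Z$ and, for $(2,2)$, $Z'$ be the corresponding projections of $R$.

A tuple rejected by at most one prime belongs to $R$. Hence $R=X\times Y$ and $Z=X+Y$. For $(1,1,1)$ the same reasoning gives $|R|=|X||Z|=|Y||Z|$. For $(2,2)$ it gives $|R|=|Z||Z'|$, where both factors are at least $\max(|X|,|Y|)$. Either way $|X+Y|=|X|=|Y|$. Then $X$ is invariant under the subgroup generated by $Y-Y$. Comparing sizes shows that $X$ and $Y$ are cosets of this subgroup, so $R$ is a coset.

In the remaining cases there are at least four lines, so $p\geq3$. Pick a line $L$ from a smallest colour class. Then at least three lines differ from $L$ in colour, and the lines other than $L$ carry at least two colours. Choose coordinates so that the observer with kernel $L$ sees $y$. The other kernels then correspond to forms $x+ty$ with distinct values of $t$. Put $R=\{(0,0),(1,0)\}$, which is not a coset.

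A point $(x,0)\notin R$ is rejected by all observers with kernel other than $L$. A point $(x,y)$ with $y\neq0$ is rejected by the observer with kernel $L$. It is also rejected by an observer with a different prime, because three distinct values $x+ty$ cannot all lie in $\{0,1\}$. Hence $R$ is closed.
\end{proof}

\section{A paradigm for rank two}\label{sec-paradigm}

Let $\F$ be a basic frame, and put $N=\Z_{q_1}\times\dots\times\Z_{q_m}$. The algebra $\DF$ is the group $V\times N$, with elements $x=(x_0,x_1,\dots,x_m)$, expanded by the following unary operations:
\begin{itemize}
\item $e_i$, for $0\leq i\leq m$, keeps the $i$-th coordinate and replaces the others by $0$,
\item $v_i$, for $1\leq i\leq m$, has $i$-th coordinate $b_i(x_0)$ and all other coordinates $0$, where $b_i(x_0)=0$ if $x_0\in K_i$ and $b_i(x_0)=1$ otherwise.
\end{itemize}
For $V=\Z_p$ and one observer $(0,q)$, this is the algebra $\m D[q,p]$ of \cite{ikk20}. We call $x_0$ the \emph{top part} of $x$, and $(x_1,\dots,x_m)$ its \emph{base part}.

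\subsection{The structure of $\DF$}

The following notions make sense for every frame. An \emph{atom} of observer $i$ is a function $V^n\to\{0,1\}$ that indicates whether $w(x)\in K_i$, where $w$ is a word in variables and constants. The atom is \emph{simple} if $w=c^{-1}x_t$. An \emph{$i$-test} is a polynomial over $\Z_{q_i}$ in atoms of $i$ that takes only the values $0$ and $1$. It \emph{accepts} the points at which it equals $1$. An $i$-test depends on $x$ only modulo $K_i^n$.

The next two facts translate between tests and equations. For $\DF$ they adapt Lemma~3.1 and the canonical representation in \cite{ikk20}.

\begin{fact}\label{fact-compile}
Suppose that, for each $i$, we are given an $i$-test $f_i$ of degree at most $d$ in at most $a$ simple atoms. In time $(a+2)^{O(d+1)}$ one can write an equation over $\m A$ whose solutions are exactly the tuples whose image in $V^n$ is accepted by all the $f_i$.
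\end{fact}

\begin{proof}[Proof for $\DF$]
Fix $i$, put $q=q_i$, and let $\psi$ be a faithful character of $V/K_i$ with values in a finite field of characteristic $q$. Let $\theta$ be a $\Z_q$-linear map from this field to $\Z_q$ with $\theta(1)=1$.

A monomial of $f_i$ is a function of at most $d$ cosets $y_1+K_i,\dots,y_d+K_i$. By Fourier inversion it is a sum of $2^{O(d)}$ functions $\theta(\lambda\psi(a_1y_1+\dots+a_dy_d))$ with integers $a_j$. Each such summand is a function of the single coset $\sum_ja_jy_j+K_i$. It is therefore a $\Z_q$-combination of the functions $1-b_i(\sum_ja_jy_j-c)$.

So we can write a polynomial $\m t_i$ of the required size whose $i$-th coordinate is $f_i-1$ and whose other coordinates vanish. The equation is $\sum_i\m t_i=0$.
\end{proof}

\begin{fact}\label{fact-normal}
Let $\m A$ be basic, and consider an equation of size $s$ in $n$ variables. Write an assignment as $(x,u)\in V^n\times N^n$.
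\begin{enumerate}
\item For fixed $u$, the pair $(x,u)$ is a solution iff $h(x)=0$ and $f_1(x)=\dots=f_m(x)=1$. Here $h:V^n\to V$ is an affine form with integer coefficients, and $f_i$ is an $i$-test of bounded degree in $O(s)$ atoms.
\item For fixed $x$, the set of $u$ for which $(x,u)$ is a solution is empty or has density at least $1/|N|$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof for $\DF$]
Write the equation as $\m t=0$. Induction over the circuit shows that the top part of each gate is an affine form in $x$. It also shows that the $i$-th coordinate of $\m t$ is
\begin{equation}\label{eq-canon}
c_i+\ell_i(u)+\sum_j\kappa_{ij}\,b_i(h_j(x)).
\end{equation}
Here $\ell_i:N^n\to\Z_{q_i}$ is a homomorphism, and the $h_j$ are the top parts of the gates. For (1), let $f_i$ be $1$ minus the $(q_i-1)$-th power of \eqref{eq-canon}. For (2), note that the set in question is empty or is a fibre of a homomorphism $N^n\to N$.
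\end{proof}

Formula \eqref{eq-canon} also shows that the kernel of $x\mapsto x_0$ is a central congruence with abelian quotient. Thus $\DF$ is $2$-nilpotent.

From here to the end of the section, the only properties of polynomials that we use are Facts~\ref{fact-compile} and~\ref{fact-normal}.

\subsection{Short conjunctions}

The main construction iterates the argument of \cite{bbr}. We split the coordinates into blocks. Tests inside each block force two observers to agree on which blocks are faulty. The two observers then count the faulty blocks modulo coprime numbers. The frame is arbitrary here.

\begin{lm}\label{lm-force}
Let $R\subseteq V^k$ be closed, let $R\subseteq S\subseteq V^k$, and let $r\geq|S\setminus R|$. For every $n$ there are $i$-tests $f_i$ in simple atoms, of degree $O(n^{1-1/(2r+1)})$, such that a tuple $x\in S^n$ is accepted by all of them iff $x\in R^n$.
\end{lm}

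\begin{proof}
We induct on $r$. If $S=R$, take all tests equal to $1$. Otherwise pick $u\in S\setminus R$ and observers $a,b$ that reject $u$ and have $q_a\neq q_b$. Put
\[
S_a=S\cap RK_a^k,\qquad S_b=S\cap RK_b^k .
\]
Both sets contain $R$ and omit $u$, so the induction hypothesis applies to them with $r-1$.

Let $\delta=1/(2r-1)$ and $j=\lceil n^{1/(1+2\delta)}\rceil$. Split the $n$ coordinates into $B=\lceil n/j\rceil\leq2j^{2\delta}$ blocks of length at most $j$. Call a block of $x$ \emph{faulty} if one of its entries lies outside $R$.

\emph{Inner tests.} On every block impose the tests for $S_a$ and the tests for $S_b$. For each observer, the product of its inner tests has degree $O(Bj^{1-\delta})=O(j^{1+\delta})$.

\emph{Outer tests.} For $c\in\{a,b\}$, let $\beta_{c,t}$ be $1$ if block $t$ has an entry outside $RK_c^k$, and $0$ otherwise. This is a $c$-test of degree at most $kj$. Let $Q_c=q_c^{\alpha}$ be the least power of $q_c$ greater than $\sqrt B$, and let $\sigma_l$ denote the $l$-th elementary symmetric polynomial. By Lucas' theorem,
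\[
\prod_{e<\alpha}\Big(1-\sigma_{q_c^e}(\beta_{c,1},\dots,\beta_{c,B})^{q_c-1}\Big)
\]
equals $1$ in $\Z_{q_c}$ if $Q_c$ divides $\sum_t\beta_{c,t}$, and equals $0$ otherwise. This test has degree at most $kj(Q_c-1)=O(j^{1+\delta})$.

Let $f_i$ be the product of all inner and outer tests of observer $i$. Its degree is
\[
O(j^{1+\delta})=O\big(n^{(1+\delta)/(1+2\delta)}\big)=O\big(n^{1-1/(2r+1)}\big).
\]
Every $x\in R^n$ is accepted.

Conversely, let $x\in S^n$ be accepted, and let $c\in\{a,b\}$. If $\beta_{c,t}=0$, then all entries of block $t$ lie in $S_c$. The inner tests for $S_c$ then put them in $R$. If $\beta_{c,t}=1$, the block is clearly faulty. So $\sum_t\beta_{a,t}$ and $\sum_t\beta_{b,t}$ both equal the number of faulty blocks. This number is at most $B$ and is divisible by $Q_aQ_b>B$. Hence it is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conj}]
For (1), apply Lemma~\ref{lm-force} with $S=V^k$. There are $O(n)$ simple atoms, so tests of degree $d$ can be expanded into monomials in time $n^{O(d+1)}$. Now use Fact~\ref{fact-compile}. Any $0<\delta<1/(2|V^k\setminus R|+1)$ works.

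For (2), choose $u\notin R$ and a prime $q$ such that all observers rejecting $u$ have the prime $q$. Take an equation of size $s$ defining $R^n$. Fix its base part arbitrarily, and let $h,f_1,\dots,f_m$ be given by Fact~\ref{fact-normal}. If $q_i\neq q$, then $u$ agrees modulo $K_i^k$ with an element of $R$. Since $f_i$ accepts all of $R^n$, it accepts all of $(R\cup\{u\})^n$.

Fix $r\in R$ and put $v=|V|\geq2$. For $z\in\{0,1\}^n$, let $x(z)$ have the entry $u$ where $z_t=1$ and the entry $r$ elsewhere. Then $h(x(z))=\sum_tz_td_t$ for some $d_t\in V$. Form $n'\geq n/v-v$ disjoint groups, each of $v$ coordinates with equal $d_t$. Identify the $z_t$ within each group, and set the remaining ones to $0$. After this $h$ vanishes identically. Hence $F=\prod_{q_i=q}f_i(x(z))$, viewed as a function on $\{0,1\}^{n'}$, is the indicator of $z=0$.

Every atom of an observer with prime $q$ is a combination of at most $v$ characters with values in $\Kq$. Therefore
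\[
F(z)=\sum_{l=1}^{L}\lambda_l\prod_{t=1}^{n'}\zeta_{l,t}^{z_t},\qquad \zeta_{l,t}^{\,v}=1,\qquad L\leq (s+1)^{O(1)} .
\]
We finish with a standard substitution argument (compare \cite{bst}). Let $\zeta$ be the most frequent value among the $\zeta_{l,n'}$. The function $F(z',0)-\zeta^{-1}F(z',1)$ is the indicator of $z'=0$. It has a representation of the same form with at most $(1-1/v)L$ terms. After $n'$ such steps at least one term must remain. Thus $L\geq(1-1/v)^{-n'}$, and $s=2^{\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}(1)]
Apply Theorem~\ref{thm-conj}(1) to a closed $R\neq V^k$, and put $s=2^{n^{1-\delta}}$. The solutions have density $(|R|/|V|^k)^n$. For large $n$ this is less than $2^{-\log^{1+\delta}s}=2^{-n^{1-\delta^2}}$.
\end{proof}

\subsection{Lower bound}

We use the following theorem, which combines \cite{bjk} and \cite{bk}; see also the survey \cite{bkw}.
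\begin{itemize}
\item \emph{Let $\mathbb W$ be a finite relational structure that has all one-element sets among its relations. Then either $\mathbb W$ pp-interprets every finite structure, or for every prime $l>|W|$ it has an $l$-ary polymorphism invariant under cyclic shifts of its arguments.}
\end{itemize}
The way we apply it is close to the hardness results for groups in \cite{fv,gr02}.

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Put $X=V^k$. Let $R\subseteq X$ be closed and not a coset of a subgroup containing $[X,X]$. The set
\[
E=\{z\in X:\ g^{-1}zg\,r\in R\text{ for all }g\in X,\ r\in R\}
\]
is the normal core of the left stabilizer of $R$. It is a normal subgroup, and $R$ is a union of its cosets. Let $\mathbb W$ be the structure on $W=X/E$ whose relations are the graph of multiplication, the set $R/E$, and all one-element sets.

Choose a prime $l\equiv1\pmod{|W|}$, and suppose that $\mathbb W$ has a cyclic polymorphism $c$ of arity $l$. Then $c$ is a homomorphism $W^l\to W$. By cyclic symmetry,
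\[
c(x_1,\dots,x_l)=\varphi(x_1)\cdots\varphi(x_l)
\]
for one endomorphism $\varphi$, and the image of $\varphi$ is abelian. As $c$ preserves the one-element sets, $x=\varphi(x)^l=\varphi(x)$. So $W$ is abelian and $c$ is the product of its arguments.

Take $x,y,z\in R/E$. Feed $c$ with one copy of $x$, with $|W|-1$ copies of $y$, and with $l-|W|$ copies of $z$. This gives $xy^{-1}z\in R/E$. Hence $R$ is a coset of a subgroup containing $E\geq[X,X]$, a contradiction.

Thus $\mathbb W$ pp-interprets every finite structure. In particular, a 3-CNF formula with $M$ clauses can be turned in polynomial time into an equisatisfiable conjunction of $O(M)$ atomic formulas over $\mathbb W$.

Represent each variable over $W$ by $k$ variables over $A$. The atomic formulas $xy=z$, $x=y$ and $x=\mathrm{const}$ each say that a certain word lies in $E$. By the definition of $E$, each of them is a conjunction of boundedly many conditions
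\[
(w_1,\dots,w_k)\in R ,
\]
where the $w_j$ are group words of bounded length. The formula $x\in R/E$ is already such a condition. We obtain $n=O(M)$ conditions in all.

Substitute their words into the equation defining $R^n$. The result has size $s=2^{O(M^{1-\delta})}$, is produced within the same time bound, and is solvable iff the formula is satisfiable. An algorithm running in time $2^{O(\log^{1+\delta}s)}$ would therefore decide 3-SAT in time $2^{O(M^{1-\delta^2})}$. By the Sparsification Lemma \cite{ipz}, this contradicts ETH.
\end{proof}

The reduction is deterministic, so under randomized ETH it also rules out randomized algorithms.

\subsection{Probabilistic upper bound}\label{sec-upper}

Fix primes $p\neq q$ and an integer $w\geq2$. We consider functions of $\tau=(\tau_1,\dots,\tau_w)\in(\Z_p^\ell)^w$ with values in $\Kq$. As in multiparty communication complexity \cite{bns}, a \emph{cylinder product} is a product $g_1\cdots g_w$ in which $g_\nu$ does not depend on $\tau_\nu$. Let $\cyl(f)$ be the least number of cylinder products that sum to $f$. This quantity is subadditive, submultiplicative and invariant under translations. Let $\EQ_\ell$ be the indicator of the subgroup
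\[
H=\{\tau:\ \tau_1+\dots+\tau_w=0\}.
\]

\begin{hyp}[$\mathrm{CRH}(w)$]
For all primes $p\neq q$ there is $c>0$ such that $\cyl(\EQ_\ell)\geq2^{c\ell}$ for all large $\ell$.
\end{hyp}

\emph{$\mathrm{CRH}(2)$ is true.} For $w=2$ the cylinder products are the matrices of rank at most one, and $\EQ_\ell$ is a permutation matrix of order $p^\ell$.

The next lemma uses the covering by random translates from \cite{cfl}.

\begin{lm}\label{lm-cover}
If $Z\subseteq H$ and $|Z|\geq\alpha|H|>0$, then $\cyl(\EQ_\ell)=O(\ell\cyl(1_Z)/\alpha)$.
\end{lm}

\begin{proof}
Take $L$ random translates of $Z$ by elements of $H$. They miss a given point of $H$ with probability at most $e^{-\alpha L}$. So some $L=O(\ell/\alpha)$ translates cover $H$. As $\Kq$ is infinite, some linear combination $g$ of their indicators is nonzero at every point of $H$. It vanishes outside $H$.

On $H$ the entry $\tau_w$ is determined by the others. Hence $1/g$, restricted to $H$, extends to a function $g'$ that does not depend on $\tau_w$. Then $\EQ_\ell=gg'$.
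\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}(2)]
By repeating elements in \eqref{eq-width} we may assume $w\geq2$, so $\mathrm{CRH}(w)$ is available in both cases. Fix the base part of one solution, and let $\Sigma\subseteq V^n$ be the set described in Fact~\ref{fact-normal}(1). By part (2) of that fact, it suffices to show that $\Sigma$ has density $s^{-O(1)}$. Translations take atoms to atoms, so we may assume $0\in\Sigma$.

Fix a flag attaining the width, and let $\alpha_j$ be the density of $\Sigma\cap U_j^n$ in $U_j^n$. Thus $\alpha_0=1$. The length of the flag depends only on $\m A$. It is therefore enough to prove
\begin{equation}\label{eq-step}
\alpha_j\geq(\alpha_{j-1}/2s)^{C}
\end{equation}
for a constant $C$ depending only on $\m A$.

Write $U'=U_{j-1}$, $U=U_j$ and $p=p_j$. Take $q$ and $u_1,\dots,u_w$ as in \eqref{eq-width}. Replacing the $u_\nu$ by suitable multiples, we may assume that they are all congruent modulo $U'$. Identify $\Z_p$ with $\{0,\dots,p-1\}$, and for $a\in\Z^n$ write $a\cdot u=(a_1u,\dots,a_nu)$.

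Choose $z\in U'^{\,n}$ and an $n\times\ell$ matrix $M$ with entries in $\{0,\dots,p-1\}$, uniformly and independently. The number $\ell$ will be fixed at the end. Put
\[
X(\tau)=z+\sum_{\nu=1}^w(M\tau_\nu)\cdot u_\nu .
\]
Modulo $U'^{\,n}$ this equals $M(\tau_1+\dots+\tau_w)\cdot u_1$. Hence $X(\tau)$ is uniform in $U'^{\,n}$ when $\tau\in H$, and uniform in $U^n$ when $\tau\notin H$.

Let $Z=\{\tau\in H:X(\tau)\in\Sigma\}$, and let $Y$ be the number of $\tau\notin H$ with $X(\tau)\in\Sigma$. Suppose that
\begin{equation}\label{eq-small}
\alpha_j\,p^{w\ell}\leq\alpha_{j-1}/2 .
\end{equation}
Then $|Z|/|H|-Y$ has expectation at least $\alpha_{j-1}/2>0$. Fix $z$ and $M$ for which it is at least this large. Since $Y$ is an integer, $Y=0$ and $|Z|\geq\alpha_{j-1}|H|/2$. In particular, for all $\tau$,
\[
1_Z(\tau)=[h(X(\tau))=0]\cdot\prod_{i=1}^mf_i(X(\tau)),
\]
where the values $0$ and $1$ are now read in $\Kq$. We bound $\cyl$ for each factor.
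\begin{itemize}
\item If $q_i\neq q$, then some $u_\nu$ lies in $K_i$. So $f_i(X(\tau))$ does not depend on $\tau_\nu$, and it is a single cylinder product.
\item Any affine form, evaluated at $X(\tau)$, can be written as $g(\tau_1)+g'(\tau_2,\dots,\tau_w)$ with $g,g'$ taking values in $V$. Splitting according to the value of $g$ shows that every function of this form has $\cyl$ at most $|V|$. This covers the first factor and every atom.
\item If $q_i=q$, then $f_i$ is a polynomial over $\Z_q$ of bounded degree in $O(s)$ atoms. So its $\cyl$ is $s^{O(1)}$.
\end{itemize}
Thus $\cyl(1_Z)\leq s^{O(1)}$. Lemma~\ref{lm-cover} now gives $\cyl(\EQ_\ell)\leq\ell\,s^{O(1)}/\alpha_{j-1}$.

For $\ell=\lceil C'\log(2s/\alpha_{j-1})\rceil$ with a large enough constant $C'$, this contradicts $\mathrm{CRH}(w)$. So \eqref{eq-small} fails for this $\ell$, and \eqref{eq-step} follows.

Evaluating the equation at $s^{O(1)}$ random assignments now finds a solution, if one exists, with probability at least $1/2$.
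\end{proof}

\begin{rmk}\label{rmk-strength}
If $\mathrm{CRH}(w)$ holds for all $w$, then $\AND_\ell$ needs size $2^{\Omega(\ell)}$ in circuits with $\AND$ gates of fan-in $d$ at the inputs, $\MOD_p$ gates in the middle and a $\MOD_q$ gate on top. This is CDH for prime moduli.
\end{rmk}

\begin{proof}
Put $w=d(p-1)+1$, and substitute $1-(\tau_{1,t}+\dots+\tau_{w,t})^{p-1}$ for the $t$-th input. The circuit then computes $\EQ_\ell$. Each middle gate is a function of a polynomial over $\Z_p$ of degree less than $w$. That polynomial is a sum of $w$ parts, the $\nu$-th of which does not depend on $\tau_\nu$. So the gate has $\cyl$ at most $p^w$. The top gate is a polynomial over $\Z_q$ of degree less than $q$ in the middle gates. A circuit of size $s$ therefore gives $\cyl(\EQ_\ell)\leq s^{O(1)}$.
\end{proof}

\section{The group case}\label{sec-groups}

It remains to prove Fact~\ref{fact-compile} for all finite groups and Fact~\ref{fact-normal} for basic groups.

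\begin{proof}[Proof of Fact~\ref{fact-compile} for groups]
For each observer $i$, choose a minimal normal $q_i$-subgroup $M_i$ with centralizer $K_i$. The $M_i$ are pairwise non-isomorphic simple $G$-modules, so they generate their direct product.

Fix $i$. Let $\rho$ be the conjugation action of $G$ on $M_i$, and let $\Lambda$ be the ring of endomorphisms consisting of sums of elements $\rho(g)$. This finite ring has a faithful simple module, so it is simple. For every $g\notin K_i$ we can therefore find $a_l,b_l\in\Lambda$ with
\[
\sum_la_l(\rho(g)-1)b_l=1 .
\]
The function $y\mapsto1-\sum_la_l(\rho(y)-1)b_l$ equals $1$ on $K_i$ and vanishes at $g$. The product of these functions over all $g\notin K_i$ is the indicator of $K_i$. After expanding, this indicator is a sum of boundedly many terms $\rho(w(y))$, where the $w$ are fixed words.

A product of $d$ simple atoms is then a sum of $2^{O(d)}$ terms $\rho(w(x))$ with words of length $O(d)$. Hence
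\[
f_i(x)\cdot1_\Lambda=\sum_l\rho(w_l(x)),
\]
with $(a+2)^{O(d+1)}$ words of length $O(d+1)$. Choose $1\neq c_i\in M_i$. The word
\[
\m t_i=c_i^{-1}\prod_lw_l\,c_i\,w_l^{-1}
\]
has the value $c_i^{f_i(x)-1}$. The equation $\m t_1\cdots\m t_m=1$ is as required.
\end{proof}

Now let $G=N\rtimes T$ be basic, and let $N_q$ be the Sylow $q$-subgroup of $N$. The Sylow $q$-subgroup of $T$ centralizes $N_q$, so $T$ acts on $N_q$ through a group $T'$ of order prime to $q$. For a large $e$ the group $N_q$ is a module over $\Z_{q^e}[T']$, and this ring is a product of local rings. So $N$ splits into $T$-invariant summands $N_i$, each of prime power order and with only one type of composition factor.

Let $M_i$ be a minimal submodule of $N_i$, and let $q_i$ be its prime. By coprimality $C_T(N_i)=C_T(M_i)$; call this subgroup $K_i$. The quotient $T/K_i$ embeds in the multiplicative group of a finite field of characteristic $q_i$. It is thus cyclic of order prime to $q_i$.

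Every minimal normal subgroup of $G$ is central or is isomorphic, as a module, to some $M_i$. Hence the frame of $\m G$, taken modulo $N$, is the basic frame $(T;(K_i,q_i))$, up to repeated observers and observers that reject nothing.

\begin{proof}[Proof of Fact~\ref{fact-normal} for basic groups]
Bring the equation to the form $\m t=1$. Remove inverses using $y^{-1}=y^{|G|-1}$. Write each variable as $u_tx_t$ with $u_t\in N$ and $x_t\in T$, and write each constant in the same way.

Moving all letters from $T$ to the right shows that the $T$-part of $\m t$ is an affine form $h(x)$. The $N$-part is a sum of $O(s)$ terms. Each term is a constant or a variable $u_t$, acted on by the value of an affine form $h_j(x)$. For fixed $x$ this sum is affine in $u$, which proves (2).

For fixed $u$, the component of the sum in $N_i$ is $\sum_jg_j$, where $g_j\in N_i$ depends only on $h_j(x)$ modulo $K_i$. We work in the group algebra of $N_i$ over $\Z_{q_i}$, and write $[g]$ for its basis elements. Its augmentation ideal $J$ satisfies $J^d=0$ for a constant $d$. Therefore
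\[
\Big[\sum_jg_j\Big]=\prod_j\big(1+([g_j]-1)\big)=\sum_{|I|<d}\ \prod_{j\in I}([g_j]-1).
\]
The coefficient of $[0]$ on the left is the indicator of $\sum_jg_j=0$. On the right it is a sum of functions, each depending on fewer than $d$ of the cosets $h_j(x)+K_i$. It is thus a polynomial of degree less than $d$ in $O(s)$ atoms of $i$. Multiplying the tests of repeated observers gives (1).
\end{proof}

This completes the proofs of Theorems~\ref{thm-conj}--\ref{thm-dense}.

Every basic frame comes from a basic group. Indeed, let $V$ act on $GF(q_i)(\zeta_i)$ through a faithful character of $V/K_i$, where $\zeta_i$ has order $[V:K_i]$, and form the semidirect product with the direct sum of these fields. The three groups in the introduction arise in this way from the lists $(2,1)$, $(1,1,1)$ and $(2,1,1)$ of Proposition~\ref{prp-plane}.

\section{Conclusions}

For basic algebras, Theorem~\ref{thm-conj} identifies exactly the relations whose conjunctions can be defined by one equation of subexponential size. The resulting trichotomy resembles the theory of constraint satisfaction: the closed relations are trivial, or they are linear equations, or they express 3-SAT. Three problems remain.

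The first is the affine type. Sampling fails there by Theorem~\ref{thm-dense}(1). On the other hand, by Theorem~\ref{thm-conj}(2), only cosets have short conjunctions, so the reduction behind Theorem~\ref{thm-hard} is not available. A polynomial time algorithm would need something like Gaussian elimination across several characteristics. The group $(\Z_3\times\Z_5\times\Z_7)\rtimes\Z_2^2$ of order $420$ is a natural test case.

The second is to remove CRH from Theorem~\ref{thm-dense}(2). Proving CRH itself will be difficult. Besides Remark~\ref{rmk-strength}, a corner-free subset of $(\Z_p^\ell)^2$ gives a set $Z\subseteq H$ of the same density with $\cyl(1_Z)=1$ for $w=3$. By Lemma~\ref{lm-cover}, $\mathrm{CRH}(3)$ would force this density to be exponentially small, which is stronger than the bound of \cite{corners}. However, our proof treats the tests with primes other than $q$ as arbitrary functions. Their algebraic structure may allow a direct argument.

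The third is to go beyond basic algebras. Theorem~\ref{thm-hard} already holds for every finite group. When the Fitting subgroup is nonabelian, commutators can multiply functions that belong to different observers. A complete classification will have to take such joint observers into account.

\end{document}
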